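# A short self-contained proof of the Mendelson–Zinn theorem on modified empirical processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mendelson and Zinn showed that a truncated empirical process satisfies a Gaussian-width deviation bound and the uniform central limit theorem under pre-Gaussian conditions alone. Their proof relies on Talagrand's majorizing measure theorem and on his characterization of continuous Gaussian processes. We prove their theorem, for the same estimator, without assuming either result. A one-page argument with an explicit Markov chain gives what is needed from both. The rest follows from one numerical inequality and the classical central limit theorem.

## 1. The theorem

Let $X_1,X_2,\dots$ be independent with law $P$, let $P_n$ be the empirical measure, and let $\|\cdot\|$ be the norm of $L_2(P)$. Let $F$ be a class of square-integrable functions. As in [MZ], we normalize so that $0\in F$ and all chains start at $0$.

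Let $W$ be the centered Gaussian process with $\mathbb E\,W(f)W(g)=\langle f,g\rangle$, and put
$$w=\mathbb E\sup_{f\in F}|W(f)|,$$
understood as the supremum of this quantity over countable subsets of $F$. We call $W$ *continuous* if it has a version with bounded, uniformly continuous paths on $(F,\|\cdot\|)$. The limit process will be the bridge $G(f)=W(f)-W(1)Pf$, which equals $W$ for a centered class. When $w<\infty$, the process $G$ is continuous if and only if $W$ is.

An *admissible sequence* consists of nonempty sets $F_s\subset F$ with $F_0=\{0\}$ and $|F_s|\le 2^{2^s}$. Let $\pi_sf$ be a point of $F_s$ nearest to $f$. The functions $\Delta_sf=\pi_sf-\pi_{s-1}f$ are the *links of level $s$*. Put
$$D_m=\sup_{f\in F}\sum_{s\ge m}2^{s/2}\|f-\pi_sf\|,\qquad \Gamma_m=\sup_{f\in F}\sum_{s>m}2^{s/2}\|\Delta_sf\|.$$
By the triangle inequality, $\Gamma_m\le3D_m$.

Fix any $c_0>0$ and let $K=\max(e^{c_0},1/c_0)$. The maps of [MZ, Definition 2.2] are
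$$\Phi_{n,m}f=\sum_{s>m}\Delta_sf\cdot\mathbf 1\big\{|\Delta_sf|\le c_0\sqrt n\,2^{-s/2}\|\Delta_sf\|\big\},\qquad \Phi_n=\Phi_{n,0}.$$

**Theorem.** *Assume $w<\infty$.*

**(a)** *There is an admissible sequence with $D_0\le1000\,w$. If $W$ is continuous, the same sequence satisfies $D_m\to0$.*

**(b)** *For every admissible sequence with $D_0<\infty$, the functions $\Phi_{n,m}f$ are bounded, and for all $n\ge1$, $m\ge0$ and $u>0$,*
$$\Pr\Big(\sup_{f\in F}\sqrt n\,\big|P_n\Phi_{n,m}f-P(f-\pi_mf)\big|>(K+2+u)\Gamma_m\Big)\le e^{-2^{m+1}u}.\tag{1}$$
*The same holds with $P\Phi_{n,m}f$ in place of $P(f-\pi_mf)$ and $2K$ in place of $K$.*

**(c)** *If $W$ is continuous, then for every admissible sequence with $D_m\to0$, the process*
$$Z_n(f)=\sqrt n\,(P_n\Phi_nf-Pf)$$
*converges weakly to $G$ in $\ell_\infty(F)$.*

This contains both main theorems of [MZ]. By (a), every almost optimal admissible sequence has $\Gamma_0\le Cw$. So (1) with $m=0$ gives
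$$\sup_{f\in F}|P_n\Phi_nf-Pf|\le C'(1+u)\,w/\sqrt n$$
with probability at least $1-e^{-2u}$. This implies (2.2) of their Theorem 2.3. The last sentence of (b) implies their (2.3), since $2K+2+u\le(4K+5)u$ for $u>1/2$. Part (c) is their Theorem 2.7. We do not treat their separate result on other truncation levels (Section 3 of [MZ]).

## 2. Previous proofs and what is new

The theorem is due to Mendelson and Zinn [MZ], whose estimator builds on [T2]. Their proof has a Gaussian half and an empirical half.

**The Gaussian half**, part (a), is the deep one. In [MZ] it is obtained by quoting the majorizing measure theorem [T1] and Talagrand's continuity criterion [T5, Theorem 1.4.1], and merging the two resulting sequences. I know of no later reproof of the Mendelson–Zinn theorem. The related deviation bound of Bartl and Mendelson [BM] also quotes the majorizing measure theorem.

The simplest proofs of that theorem known to me are of two kinds.

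- Those of Talagrand [T3, T5] and van Handel [vH] use Sudakov minoration, Gaussian concentration, and a partitioning or contraction scheme.
- Those of Zadik [Z] and Pathak–Zhivotovskiy [PZ2], building on Liu [L], write the Gaussian width as an integrated least-squares error. They compare this with a Bayes risk, and then with a rate–distortion integral. Sion's minimax theorem produces a majorizing measure on a finite set. Further arguments give an admissible sequence and pass to infinite sets.

**The main new step** is Step 2 below, which to my knowledge has not appeared before. We iterate the least-squares map, halving the noise each time. The laws of the resulting Markov chain are the required measures, and one application of Jensen's inequality proves it. The argument needs no minoration, concentration, partition scheme, information theory or duality. It works directly on infinite sets, and one construction gives both assertions of (a).

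The other steps adapt known ideas. Step 1 is a one-sided dyadic form of the width identity of [PZ1, Z]. The quantity $L_k$ is a form of Liu's penalized functional [L]. The recursion for it is a pointwise counterpart of the information inequalities in [Z, PZ2], which are averaged over a prior. Step 3 is a standard volume argument; compare [T4].

**The empirical half** of [MZ] uses Bernstein's inequality, asymptotic equicontinuity, three approximation statements for $\Phi_n$, a stopping-time lemma, and the central limit theorem for triangular arrays. We keep only the usual chaining union bound. An inequality in the style of Catoni [C] controls bias and fluctuation together. For the limit theorem, we observe that with high probability the first $m$ levels are not truncated at any sample point, so no triangular array arises.

Beyond elementary probability, we use only two facts:

- the central limit theorem for i.i.d. square-integrable vectors in $\mathbb R^d$;
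- the Gaussian shift formula: for a countable set $T\subset L_2(P)$, $h\in L_2(P)$, and measurable $\Psi\ge0$ on $\mathbb R^T$,
$$\mathbb E\,\Psi\big(W+\langle\cdot,h\rangle\big)=\mathbb E\big[\Psi(W)\,e^{W(h)-\|h\|^2/2}\big].\tag{2}$$

Formula (2) follows by comparing finite-dimensional Laplace transforms.

## 3. Proof of (a)

If $w=0$, take $F_s=\{0\}$. Otherwise rescale so that $w=1$. We first work on a countable set $T\subset F$ containing $0$, with a fixed enumeration. Since $\mathbb E|W(t)|=\sqrt{2/\pi}\,\|t\|$, we have $\|t\|^2\le\pi/2$ for $t\in T$.

### Step 1. Penalized maximizers

For $t\in T$ and $r>0$ let
$$M_r(t)=\sup_{v\in T}\Big[W(v)-\frac r2\|v-t\|^2\Big].$$
Since $W(t)\le M_r(t)\le\sup_T|W|$, we have $0\le\mathbb EM_r(t)\le1$.

For $k\ge0$, let $p_k(t)$ be the first $v\in T$ that comes within $2^{-k}$ of this supremum when $r=2^k$. Put
$$a_k(t)=2^k\,\mathbb E\|p_k(t)-t\|^2 .$$
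Using $v=p_k(t)$ as a competitor in the supremum with half the penalty gives
$$M_{2^{k-1}}(t)\ge M_{2^k}(t)-2^{-k}+\tfrac14\,2^k\|p_k(t)-t\|^2 .$$
Take expectations and sum over $k\ge m$. The sum telescopes, so
$$\alpha_m:=\sup_{t\in T}\sum_{k\ge m}a_k(t)\le4\sup_{t\in T}\mathbb EM_{2^{m-1}}(t)+2^{3-m}.$$
In particular $\alpha_0\le12$.

If $W$ is continuous, then $\alpha_m\to0$. Indeed, since $\mathbb EW(t)=0$,
$$\sup_t\mathbb EM_r(t)\le\mathbb E\sup_{t,v\in T}\Big[W(v)-W(t)-\frac r2\|v-t\|^2\Big].$$
The last supremum lies between $0$ and $2\sup_T|W|$. It tends to $0$ as $r\to\infty$ on every bounded, uniformly continuous path, so dominated convergence applies.

### Step 2. A Markov chain that comes near every point

Define
$$Y_0=0,\qquad Y_{k+1}=p_k(Y_k),$$
using a fresh independent copy of $W$ at each step. For $t\in T$ put
$$L_k(t)=-\log\mathbb E\exp\big(-\tfrac12\,4^k\|Y_k-t\|^2\big)\in[0,\infty).$$
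Then $L_0(t)=\|t\|^2/2\le1$. We claim that
$$L_{k+1}(t)\le L_k(t)+2^{k+1}a_k(t).\tag{3}$$

Fix $y,t\in T$, and let $r=2^k$ and $h=r(y-t)$. As functions of $v$, the expressions
$$-\frac r2\|v-y\|^2\qquad\text{and}\qquad\langle v,h\rangle-\frac r2\|v-t\|^2$$
differ by a constant. So $p_k(y)$ computed from $W$ equals $p_k(t)$ computed from $W+\langle\cdot,h\rangle$. By (2) and Jensen's inequality,
$$
\begin{aligned}
\mathbb E\exp\big(-2r^2\|p_k(y)-t\|^2\big)
&=\mathbb E\exp\big(-2r^2\|p_k(t)-t\|^2+W(h)-\tfrac12\|h\|^2\big)\\
&\ge\exp\big(-2r\,a_k(t)-\tfrac12r^2\|y-t\|^2\big).
\end{aligned}
$$
Integrating in $y$ against the law of $Y_k$ proves (3).

With $b_k(t)=2^{-k}L_k(t)$, inequality (3) reads $b_{k+1}\le\frac12b_k+a_k$. Put
$$\beta_m=\sup_{t\in T}\sum_{k\ge m}b_k(t).$$
Summing the recursion gives $\sum_{k\le N}b_k\le1+\frac12\sum_{k\le N}b_k+12$ for every $N$. It also gives $\beta_{m+1}\le\frac12\beta_m+\alpha_m$. Hence
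$$\beta_0\le26,\qquad\text{and}\qquad\beta_m\to0\ \text{ if $W$ is continuous.}\tag{4}$$

### Step 3. Nets

Let $q\ge1$ and $\rho=2\sqrt q\,2^{-k}$. If $L_k(t)\le q$, then
$$e^{-q}\le\Pr(\|Y_k-t\|\le\rho)+e^{-2q},$$
so $\Pr(\|Y_k-t\|\le\rho)\ge e^{-2q}$. Thus a subset of $\{t:L_k(t)\le q\}$ with mutual distances greater than $2\rho$ has at most $e^{2q}$ points. Let $N_{k,q}$ be a maximal such subset. It is a $2\rho$-net of $\{t:L_k(t)\le q\}$.

Set $F_0=F_1=\{0\}$. For $s\ge2$ set
$$q_s=2^{s-2},\qquad F_s=\bigcup_{0\le k<q_s}N_{k,q_s}.$$
This set is nonempty because $L_0\le1$, and $|F_s|\le q_se^{2q_s}\le16^{q_s}=2^{2^s}$.

Fix $t\in T$ and write $\ell_k=\max(L_k(t),k+1)$, so that $\ell_0=1$. For $s\ge2$, let $k(s)$ be the largest $k$ with $\ell_k\le q_s$. It is nondecreasing in $s$, and the net $N_{k(s),q_s}\subset F_s$ gives
$$2^{s/2}\|t-\pi_st\|\le8\,q_s\,2^{-k(s)}.$$
For a given $k$, the numbers $q_s$ with $k(s)=k$ are distinct powers of $2$ smaller than $\ell_{k+1}$. Their sum is therefore at most $2\ell_{k+1}$. So for $m\ge2$,
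$$\sum_{s\ge m}2^{s/2}\|t-\pi_st\|\le32\sum_{k>k(m)}2^{-k}\ell_k\le32\sum_{k>k(m)}\big(b_k(t)+(k+1)2^{-k}\big).\tag{5}$$

By (4), the right side is at most $32(26+3)=928$. The levels $s=0,1$ contribute $(1+\sqrt2)\|t\|<4$. Thus $D_0\le1000$ on $T$.

Also, (4) gives $\ell_k\le26\cdot2^k$, so $k(m)\ge m-7$ for every $t$. If $W$ is continuous, (4) and (5) then give $D_m\to0$ on $T$.

Finally we pass to $F$. The bound on $D_0$ shows that every countable subset of $F$ is totally bounded. Hence $F$ is totally bounded, and we may choose $T$ dense in $F$. Each map $f\mapsto\|f-\pi_sf\|=\operatorname{dist}(f,F_s)$ is continuous. By Fatou's lemma, the suprema defining $D_m$ over $T$ and over $F$ agree. ∎

## 4. Proof of (b)

The $s$-th term of $\Phi_{n,m}f$ is bounded everywhere by $c_0\sqrt n\,\Gamma_02^{-s}$. So the series converges uniformly in $f$ and in the sample point, and its sum is bounded. Each partial sum depends on $f$ only through a finite partition of $F$. It follows that the processes in (b) and (c) are Borel random elements of $\ell_\infty(F)$ with separable range.

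Let $\tau(x)=x\mathbf 1\{|x|\le c_0\}$. For all real $x$,
$$e^{\tau(x)}\le1+x+Kx^2.\tag{6}$$
For $|x|\le c_0$ this follows from Taylor's formula. For $|x|>c_0$ it holds because $Kx^2\ge|x|$.

Links of norm zero vanish almost surely and may be ignored. Let $h$ be any other link of level $s$, and put
$$\theta=\frac{2^{s/2}}{\sqrt n\,\|h\|}.$$
The truncation of $h$ in the definition of $\Phi_{n,m}$ is exactly $h'=\tau(\theta h)/\theta$. By independence, the oddness of $\tau$, and (6),
$$\mathbb E\,e^{\pm n\theta(P_nh'-Ph)}=\big(e^{\mp\theta Ph}\,Pe^{\tau(\pm\theta h)}\big)^n\le e^{Kn\theta^2\|h\|^2}=e^{K2^s}.\tag{7}$$
By Markov's inequality, outside an event of probability at most $2e^{-(2+u)2^s}$,
$$\sqrt n\,|P_nh'-Ph|\le(K+2+u)\,2^{s/2}\|h\|.\tag{8}$$

There are at most $4^{2^s}$ links of level $s$, and $(4/e^2)^{2^s}\le3^{-s}$ for $s\ge1$. Hence (8) holds for all links of all levels $s>m$, except with probability at most
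$$\sum_{s>m}2\cdot3^{-s}e^{-u2^s}\le e^{-2^{m+1}u}.$$
Now sum (8) over $h=\Delta_sf$ for $s>m$. Since $\sum_{s>m}\Delta_sf=f-\pi_mf$ in $L_2(P)$, this proves (1).

For the other centering, $|x-\tau(x)|\le Kx^2$ gives $\sqrt n\,P|h-h'|\le K2^{s/2}\|h\|$. Summing over $s>m$, the two centerings differ by at most $K\Gamma_m/\sqrt n$. ∎

## 5. Proof of (c)

Since $F$ is bounded and $D_m\to0$, we have $D_0<\infty$, so (b) applies. Fix $m$ and let
$$S_n(f)=\sqrt n\,(P_n-P)(\pi_mf).$$
As $F_m$ is finite, the classical central limit theorem gives $S_n\Rightarrow G\circ\pi_m$ in $\ell_\infty(F)$.

For every $h\in L_2(P)$ and $a>0$,
$$\Pr\Big(\max_{i\le n}|h(X_i)|>a\sqrt n\Big)\le a^{-2}\,P\big(h^2\mathbf 1\{|h|>a\sqrt n\}\big)\longrightarrow0 .$$
There are finitely many links of level at most $m$. So, with probability tending to $1$, none of them is altered by truncation at any of $X_1,\dots,X_n$. On that event, for all $f\in F$,
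$$Z_n(f)-S_n(f)=\sqrt n\,\big(P_n\Phi_{n,m}f-P(f-\pi_mf)\big).$$
This is the quantity bounded in (1), which we use with $u=1$. For every $1$-Lipschitz function $H:\ell_\infty(F)\to[0,1]$ we obtain
$$\limsup_{n\to\infty}|\mathbb EH(Z_n)-\mathbb EH(G)|\le(K+3)\Gamma_m+e^{-2^{m+1}}+\mathbb E\min\Big(1,\ \sup_{f\in F}|G(\pi_mf)-G(f)|\Big).$$

Let $m\to\infty$. The first two terms tend to $0$, since $\Gamma_m\le3D_m$. Moreover $\sup_f\|f-\pi_mf\|\le D_m\to0$, and $G$ has uniformly continuous paths. Thus $G\circ\pi_m\to G$ uniformly on $F$. This shows that $G$ is a tight Borel element of $\ell_\infty(F)$, and that the third term tends to $0$. Bounded Lipschitz functions determine weak convergence, so $Z_n\Rightarrow G$. ∎

## 6. Two remarks

**The sequence in (a) is almost optimal**, as [MZ] require of theirs. For a link $h$ of level $s$ in any admissible sequence with $D_0<\infty$, we have $\mathbb E\exp(\pm2^{s/2}W(h)/\|h\|)=e^{2^s/2}$. Using this in place of (7), the same union bound gives $\Pr(\sup_T|W|>(5/2+u)\Gamma_0)\le e^{-2u}$ for countable $T\subset F$. Integrating, $w\le3\Gamma_0\le9D_0$.

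**The limit theorem also holds with centering $P\Phi_nf$.** Each fixed link satisfies $\sqrt n\,P|h-h'|\to0$ by dominated convergence. Together with the last estimate of Section 4, this gives
$$\limsup_{n\to\infty}\ \sqrt n\,\sup_{f\in F}|P\Phi_nf-Pf|\le K\Gamma_m$$
for every $m$, and the right side tends to $0$.
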